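# Remote Estimation of Many Random Walks through a Collision Channel: The Price of Decentralization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver tracks $M$ independent Gaussian random walks through a slotted collision channel. If a central scheduler could watch all the signals, the normalized mean-squared error would tend to $1/6$. The best decentralized policy known to us attains about $e/6\approx0.453$, and we know of no earlier lower bound above $1/6$ for signal-aware policies. We prove that decentralization has a positive price. With idle/success/collision feedback, every policy has error at least $8/33\approx0.242$, for every $M$. If the feedback counts the transmitters up to $K\ge3$, the bound is $(1+1/K)/6$. We also show that any contention resolution algorithm of throughput $c$ yields asymptotic error at most $1/(6c)$. This gives $0.372$ with binary feedback, $0.343$ with ternary feedback, and the exact optimum $1/6$ when the transmitters are counted exactly. Hence, the centralized error is attainable if and only if $K=\infty$. For finite $K$, the exact constant remains open.

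## I. Introduction

A sensor that reports a Wiener process whenever the estimation error reaches a threshold incurs one third of the error of periodic sampling at the same rate [1]–[3]. This gain requires that the channel be available when the threshold is reached. In a large sensor network, the channel is shared, and no sensor knows when the others will reach their thresholds. Transmissions that follow a schedule avoid collisions but lose the factor of three. Transmissions that follow the signals keep this factor but waste slots.

Chen, Liao, and Saeedi Bidokhti [5] formulated this conflict as an optimization over decentralized policies for $M$ random walks. They combined an error threshold with slotted ALOHA, and an approximate analysis gave a normalized error of $e/6$. Round-robin transmission gives $1/2$, and a central scheduler can approach $1/6$. Two questions remain. Can a better protocol improve on $e/6$? Can a sufficiently elaborate protocol match the central scheduler?

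The second question is not answered by the known bounds on random access capacity. Those bounds concern an infinite population of users. Finitely many sensors can fill every slot with a successful packet, and they can mix scheduled and contended access in arbitrary, signal-dependent ways. A converse must cover all such mixtures.

We answer both questions. Our contributions are as follows:

- We prove a lower bound for all decentralized policies, all network sizes, and all time horizons. With binary or ternary feedback, the optimal error is at least $16/11$ times the centralized limit.
- We convert any contention resolution algorithm of throughput $c$ into a policy with asymptotic error at most $1/(6c)$. With the binary feedback of [5], this lowers the best known error from $0.453$ to $0.372$.
- We determine which levels of collision feedback allow the centralized error to be attained, and we solve the problem asymptotically when the feedback reports the number of transmitters.

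The converse rests on one observation. An efficient sample is taken when the error is close to $\pm b$, where $\cos(\pi x/b)=-1$. At a time that is known in advance, this cosine has a nonnegative mean. Efficient samples therefore require changes of schedule, and on a collision channel these changes cost slots.

### A. Related Work

Threshold sampling of a single source was studied in [1]–[4]. We use the relation between the accumulated error and the fourth moment of the sampled increments from [3]. As in [3], [4], we price the use of the channel with a multiplier and reduce the problem to an inequality for individual samples. Here the sampling times of different sensors are coupled, so that inequality must also account for what the protocol has learned.

Estimation over a collision channel was studied for static or memoryless sources in [6], [7]. Particular event-triggered access schemes for dynamic sources were analyzed in [5], [8]–[10]. The closest work is [5], from which we take the model and the idea of letting only sensors with large errors contend. It also gives a lower bound for signal-agnostic policies based on the infinite-population capacity. That bound does not apply to our policy class, which contains round robin.

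For an infinite Poisson population with ternary feedback, splitting algorithms achieve throughput $0.487$ [11], [12], and the capacity is at most $0.568$ [15]. Pippenger [13] proved that throughput one can be approached when the number of transmitters is reported, but not when only finitely many types of conflict are distinguished. Our Corollary 2 is the counterpart of this result for remote estimation. Our converse uses the genie of Molle [14], which reveals some of the colliding users. The new ingredient is Lemma 3, which relates the genie's reports to the estimation error.

## II. Model and Formulation

### A. System Model

Sensor $i\in\{1,\dots,M\}$ observes
$$X_i(k)=X_i(k-1)+W_i(k),\qquad X_i(0)=0,$$
where the $W_i(k)$ are i.i.d. standard Gaussian. For increments of variance $\sigma^2$, all errors below are multiplied by $\sigma^2$.

In slot $k\ge1$, sensor $i$ either transmits its current value $X_i(k)$, written $A_i(k)=1$, or stays silent, written $A_i(k)=0$. Let $N_k=\sum_iA_i(k)$. If $N_k=1$, the transmitting sensor *succeeds*, and its value is available at the receiver from slot $k+1$ on. Otherwise nothing is delivered.

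After each slot, all sensors receive a feedback symbol $F_k$. For $2\le K\le\infty$, *feedback of order $K$* is
$$F_k=\min\{N_k,K\}.$$
The case $K=2$ is ternary feedback, and $K=\infty$ is multiplicity feedback. The *binary feedback* of [5] is $F_k=\mathbf 1\{N_k\ge2\}$, which is a function of ternary feedback.

### B. Transmission Policies

Let $\zeta_0$ be common randomness and $\zeta_i$ the private randomness of sensor $i$. These are independent of each other and of the signals. In a *decentralized policy*, $A_i(k)$ is a measurable function of
$$X_i(0),\dots,X_i(k),\quad F_1,\dots,F_{k-1},\quad\zeta_0,\quad\zeta_i.$$
The function may depend on $i$ and $k$. In a *centralized policy*, all actions may depend on all signals up to time $k$.

### C. Estimator

As in [3], [5], the receiver holds the latest delivered value. Let $U_i(k)$ be the last slot before $k$ in which sensor $i$ succeeded, or $0$ if there is none. The estimation error is
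$$e_i(k)=X_i(k)-X_i(U_i(k)).$$

### D. Problem Formulation

The normalized error of a policy over $T$ slots is
$$\mathsf{mse}(T)=\frac1{M^2T}\sum_{i=1}^M\sum_{k=1}^T\mathbb E[e_i(k)^2].\tag{1}$$
Let $\mathsf{mse}_K(M)$ be the infimum of $\limsup_{T\to\infty}\mathsf{mse}(T)$ over decentralized policies with feedback of order $K$. Define $\mathsf{mse}_{\rm bin}(M)$ in the same way for binary feedback.

## III. Main Results

### A. A Lower Bound for All Policies

Define
$$\kappa_2=\frac5{11},\qquad\kappa_K=\frac1K\quad(3\le K<\infty),\qquad\kappa_\infty=0.$$

**Theorem 1** (Converse). *For all $M$ and $T$, every decentralized policy with feedback of order $K$ satisfies*
$$\mathsf{mse}(T)\ge\frac{1+\kappa_K}{6}\cdot\frac{T}{T+M}+\frac1{2M}.\tag{2}$$
*In particular, $\mathsf{mse}_K(M)\ge(1+\kappa_K)/6+1/(2M)$. Every centralized policy satisfies (2) with $0$ in place of $\kappa_K$.*

### B. Threshold Sampling with Contention Resolution

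Consider users labeled by the points, or *marks*, of a unit-rate Poisson process on $[0,\ell]$. A *contention resolution algorithm* is a rule, the same for all users, that decides whether to transmit from the user's mark, the past feedback, and common randomness. We call a throughput $c\in(0,1)$ *achievable* if there are such algorithms for which the expected number of users without a success in the first $\lceil\ell/c\rceil$ slots is $o(\ell)$ as $\ell\to\infty$.

We use three known results.

1. With binary feedback, the clipped binary tree algorithm has throughput above $0.449$ [12].
2. With ternary feedback, the first-come first-served splitting algorithm has throughput above $0.487$ [11], [12].
3. With multiplicity feedback, for every $c<1$ there are an $\ell_0$ and an algorithm that serves all users on $[0,\ell_0]$ in fewer than $\ell_0/c$ slots on average [13].

The first two algorithms work in i.i.d. rounds, each of which resolves an initial segment of the remaining marks. The third can be applied to consecutive intervals of length $\ell_0$. By the law of large numbers, the throughputs $0.449$, $0.487$, and every $c<1$ are therefore achievable in the respective cases.

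**Theorem 2** (Achievability). *If throughput $c$ is achievable with a given type of feedback, then the optimal error with that feedback has limit superior at most $1/(6c)$ as $M\to\infty$.*

Both theorems are proved in Section IV. Together they give the following bounds.

**Corollary 1.** *For all sufficiently large $M$,*
$$\frac8{33}\le\mathsf{mse}_2(M)\le0.343,\qquad\frac8{33}\le\mathsf{mse}_{\rm bin}(M)\le0.372.$$

### C. Special Case: Multiplicity Feedback

Letting $c\to1$ in Theorem 2 matches the lower bound for $K=\infty$.

**Corollary 2.** *The optimal centralized error and $\mathsf{mse}_\infty(M)$ both tend to $1/6$ as $M\to\infty$. For every finite $K$, $\liminf_{M\to\infty}\mathsf{mse}_K(M)>1/6$.*

### D. Discussions of the Results

With ternary feedback, the asymptotic price of decentralization lies between $1.45$ and $2.06$. We do not determine it exactly. It seems plausible that the optimal error tends to $1/(6c^*)$, where $c^*$ is the supremum of the achievable throughputs, but we have no proof. The value of $c^*$ is itself unknown.

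The proof of Theorem 1 remains valid if the feedback also names the successful sensor, or the first $K$ transmitters in a collision. It does rely on the estimator of Section II-C. A receiver that decodes information from silence or timing is outside our model.

The policy in Theorem 2 uses the sensor indices, but identical sensors can acquire indices from binary feedback. Each sensor transmits in a uniformly chosen slot of a block of $M$ slots, and this is repeated until a block has no collision. This initial phase has a geometric number of blocks and does not affect the long-run error.

## IV. Proof of the Main Results

We prove Theorem 1 in four steps. (i) We express the error through the sampled increments. (ii) We show that unpredicted actions cost channel time. (iii) We show that a sensor cannot sample efficiently without unpredicted actions. (iv) We combine these facts with a multiplier. We then construct and analyze the policy of Theorem 2.

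### A. Preliminaries

Fix $T$. It suffices to prove (2) for each value of $\zeta_0$, so we regard $\zeta_0$ as constant. The *cycle ends* of sensor $i$ are
$$\mathcal E_i=\{k<T:\text{ sensor }i\text{ succeeds in slot }k\}\cup\{T\}.$$

**Lemma 1.** *For every centralized or decentralized policy,*
$$\mathbb E\sum_{k\in\mathcal E_i}e_i(k)^2=T,\qquad\mathbb E\sum_{k=1}^Te_i(k)^2=\frac16\,\mathbb E\sum_{k\in\mathcal E_i}e_i(k)^4+\frac T2.$$

*Proof.* See Appendix A.

### B. Unpredicted Actions Cost Channel Time

Let $K<\infty$. In each slot, a genie *examines* the sensors in the order $1,2,\dots$ and records their actions. It stops when it has found $K$ transmitters or has examined every sensor. Let $R_k$ be the record of slot $k$, and let $R^k=(R_1,\dots,R_k)$. The feedback $F_k$ is the number of ones in $R_k$. The genie is used only in the analysis.

The *predicted action* of sensor $i$ is
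$$\hat A_i(k)=\mathbf 1\big\{\mathbb P(A_i(k)=1\mid R^{k-1})>1/2\big\}.$$
We regard it as a fixed function of $R^{k-1}$, equal to $0$ on records of probability zero. Sensor $i$ causes a *surprise* in slot $k$ if it is examined and $A_i(k)\ne\hat A_i(k)$. Let $q_i(k)$ be the indicator of this event.

**Lemma 2.** *For every slot $k$,*
$$\kappa_K\,\mathbb E\sum_{i=1}^Mq_i(k)\le\mathbb P(N_k\ne1).$$

*Proof.* See Appendix B.

### C. The Per-Sensor Inequality

**Lemma 3.** *For every sensor $i$ and every $\omega\in\mathbb R$,*
$$\mathbb E\sum_{k\in\mathcal E_i}\cos(\omega e_i(k))+\mathbb E\sum_{k=1}^Tq_i(k)\ge0.$$

*Proof.* See Appendix C.

We apply Lemma 3 together with the inequality
$$\cos(\pi x)\le2(1-x^2)^2-1,\qquad x\in\mathbb R.\tag{3}$$
This is equivalent to $|\cos(\pi x/2)|\le|1-x^2|$. For $|x|\le1$, it follows from the product formula $\cos(\pi x/2)=\prod_{j\ge1}(1-x^2/(2j-1)^2)$. For $|x|\ge1$, we have $|\cos(\pi x/2)|\le\frac\pi2(|x|-1)\le x^2-1$.

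### D. Proof of Theorem 1

Write $\kappa=\kappa_K$. For a parameter $b>0$, define
$$L=\mathbb E\sum_i|\mathcal E_i|,\qquad Q=\mathbb E\sum_i\sum_{k=1}^Tq_i(k),$$
$$\Gamma=\mathbb E\sum_i\sum_{k\in\mathcal E_i}\Big(1-\frac{e_i(k)^2}{b^2}\Big)^2,\qquad\Psi=\mathbb E\sum_i\sum_{k\in\mathcal E_i}e_i(k)^4.$$
The expected number of successful slots is at least $L-M$. Hence, Lemma 2 gives
$$\kappa Q\le T+M-L.$$
Lemma 3 with $\omega=\pi/b$ and inequality (3) give
$$L\le2\Gamma+Q.$$
Combining these yields $(1+\kappa)L\le2\kappa\Gamma+T+M$. Since $\kappa\le1$ and $\Gamma\ge0$,
$$L-\Gamma\le\frac{T+M}{1+\kappa}.\tag{4}$$
For $K=\infty$ and for centralized policies, (4) holds with $\kappa=0$ because $L\le T+M$.

By the first identity of Lemma 1, $L-\Gamma=2MT/b^2-\Psi/b^4$. Thus, (4) becomes
$$\Psi\ge2MTb^2-\frac{T+M}{1+\kappa}\,b^4.$$
Choosing $b^2=(1+\kappa)MT/(T+M)$ gives
$$\Psi\ge\frac{(1+\kappa)M^2T^2}{T+M}.$$
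By the second identity of Lemma 1, $\mathsf{mse}(T)=\Psi/(6M^2T)+1/(2M)$. This proves (2). ∎

### E. The Policy of Theorem 2

Fix an integer $m\ge2$, and set
$$J=m^2,\qquad n=\lceil M/m\rceil,\qquad h=\sqrt{m/c}.$$
A *frame* has $n$ slots, and a *period* has $m+J$ frames. The first $m$ frames of a period form a *sweep*, in whose $i$-th slot sensor $i$ transmits alone. The other $J$ frames are used for contention.

Consider one period and one sensor, and drop the sensor index. Let $t_1$ be the last slot of the sweep, and let $t_j=t_1+(j-1)n$ for $0\le j\le J+1$. Contention frame $j$ consists of the slots $t_j+1,\dots,t_{j+1}$. The variables
$$\xi_j=\frac{X(t_j)-X(t_{j-1})}{\sqrt n},\qquad1\le j\le J,$$
are i.i.d. standard Gaussian. The sensor draws $Y_0$ privately from a law $\nu$ on $(-h,h)$ and computes
$$Z_j=Y_{j-1}+\xi_j,\qquad Y_j=Z_j\mathbf 1\{|Z_j|<h\}.$$
It is *active* in frame $j$ if $|Z_j|\ge h$. This rule ignores the channel, so the activities of different sensors are independent.

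Let $\eta$ be the first active frame, with $\eta=J$ if there is none. We write $\|\cdot\|_r$ for the $L^r$ norm. Constants in $O(\cdot)$ depend only on $c$.

**Lemma 4.** *The law $\nu$ can be chosen so that the $Z_j$ are identically distributed and*
$$p:=\mathbb P(|Z_j|\ge h)\in(0,c/m],\qquad\|Z_j\|_2\le\sqrt{\frac m{6c}}+O(m^{1/4}),\qquad\|\eta\|_2=O(m).$$

*Proof.* See Appendix D.

Set $\ell=Mp$. Then $\ell\le cn$, so $\lceil\ell/c\rceil\le n$. In each contention frame, the active sensors draw independent uniform marks in $[0,\ell]$. They run the contention resolution algorithm for $\lceil\ell/c\rceil$ slots, always sending their current values. All other transmissions in the frame are suppressed.

**Lemma 5.** *For fixed $m$, the probability that a given sensor is active in a given frame but does not succeed in it tends to zero as $M\to\infty$.*

*Proof.* See Appendix E.

### F. Proof of Theorem 2

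We bound the error of one sensor over the $(m+J)n$ slots that follow its sweep slot, up to and including its next sweep slot. For a time interval $I$, let
$$\operatorname{osc}I=\max_{s,t\in I}|X(t)-X(s)|/\sqrt n.$$
Define
$$D=\max_{0\le j\le J}\operatorname{osc}[t_j,t_{j+1}],$$
$$D'=\operatorname{osc}[t_1-mn,t_1]+\operatorname{osc}[t_{J+1},t_{J+1}+mn],$$
$$D''=\operatorname{osc}[t_1-mn,t_{J+1}+mn].$$
Doob's maximal inequality gives, uniformly in $M$,
$$\|D\|_8=O(J^{1/8})=O(m^{1/4}),\qquad\|D'\|_4=O(m^{1/2}),\qquad\|D''\|_4=O(m).\tag{5}$$

Let $G$ be the event that the sensor succeeds in every frame of the period in which it is active. By Lemma 5, $\mathbb P(G^c)\to0$ for fixed $m$. The bound $|e(k)|\le\sqrt nD''$ always holds. On $G$, we obtain better bounds in two cases.

*Case 1: $k$ lies in a contention frame $j>\eta$.* Let $j'$ be the last active frame before $j$. Then $\sqrt nZ_j=X(t_j)-X(t_{j'})$, and the held value was taken in frame $j'$ or frame $j$. Hence,
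$$|e(k)|\le\sqrt n\,(|Z_j|+2D).\tag{6}$$

*Case 2: $k$ is one of the remaining $(\eta+m)n$ slots.* We claim that
$$|e(k)|\le\sqrt n\,H,\qquad H=2h+3D+D'.\tag{7}$$
In the first sweep, this follows from the definition of $D'$.

In a frame $j\le\eta$, we have $X(t_j)-X(t_0)=\sqrt n(Z_j-Y_0)$, where $|Z_j|\le h+D$ and $|Y_0|<h$. The held value was taken in the first sweep or in frame $j$. Therefore, $|e(k)|/\sqrt n$ is at most $2h+2D$ plus the oscillation over the first sweep.

Finally, this bound or (6), applied to frame $J$, bounds the distance between $X(t_{J+1})$ and the last value delivered by the end of that frame. Adding the oscillation over the second sweep gives (7) for the slots of that sweep.

All periods and all sensors obey the same bounds. Averaging over the $(m+J)n$ slots gives
$$\limsup_{T\to\infty}\mathsf{mse}(T)\le\frac nM\left[(\|Z_1\|_2+2\|D\|_2)^2+\frac{\mathbb E[(\eta+m)H^2]}J+\|D''\|_4^2\,\mathbb P(G^c)^{1/2}\right].$$
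By Lemma 4 and (5), the first term in the brackets is at most $m/(6c)+O(m^{3/4})$. The second is at most $\|\eta+m\|_2\|H\|_4^2/J=O(1)$. The third tends to zero as $M\to\infty$.

Since $n/M\to1/m$, the limit superior of the optimal error is at most $1/(6c)+O(m^{-1/4})$. Letting $m\to\infty$ completes the proof. ∎

## V. Numerical Comparisons

The table lists normalized errors in the limit $M\to\infty$.

| Policy or bound | Feedback | Error |
|---|---|---|
| Round robin | none | $0.5$ |
| Error threshold with ALOHA [5] | binary | $\approx0.453$ |
| Theorem 2, clipped binary tree | binary | $\le0.372$ |
| Theorem 2, first-come first-served splitting | ternary | $\le0.343$ |
| Theorem 1, all policies | binary or ternary | $\ge0.242$ |
| Theorem 1, all policies | order 3 | $\ge0.222$ |
| Optimal decentralized policy | multiplicity | $1/6$ |
| Optimal centralized policy | not needed | $1/6$ |

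The two splitting throughputs can be checked by the standard recursions [12]. A round of the clipped binary tree algorithm enables the next interval of length $z$. After a collision, it enables the left half. If the left half collides, the right half is returned to the unexplored marks and the left half is split again. Otherwise the right half is enabled, and it is split if it collides.

Suppose the first interval contains $s$ users. Let $u_s$ be the mean number served in the round, and let $v_s$ be the mean number of slots after the first. Then $u_0=v_0=v_1=0$ and $u_1=1$. For $s\ge2$, with $w_j=\binom sj2^{-s}$,
$$u_s=\sum_{j\le1}w_j(j+u_{s-j})+\sum_{j\ge2}w_ju_j,\qquad v_s=1+\sum_{j\le1}w_j(1+v_{s-j})+\sum_{j\ge2}w_jv_j.$$
The throughput is $\mathbb E[u_N]/(1+\mathbb E[v_N])$, where $N$ is Poisson with mean $z$. At $z=1.16$ it is about $0.4494$. Ternary feedback lets the algorithm skip the certain collision after an empty left half. This removes $w_0$ from the recursion for $v_s$ and gives about $0.4871$ at $z=1.266$.

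With ternary feedback, the ratio between the best upper and lower bounds on the error falls from about $2.72$ to about $1.41$.

## VI. Conclusion

We have shown that no decentralized protocol with bounded collision counts can match a central scheduler in tracking many random walks, while exact collision counts remove the gap asymptotically. We have also improved the best known decentralized error under binary and ternary feedback. The main remaining question is whether the optimal error is determined by the random access capacity through the formula $1/(6c^*)$.

## Appendix A: Proof of Lemma 1

Drop the sensor index. Define $y(0)=0$ and
$$y(k)=e(k)\mathbf 1\{k\notin\mathcal E\},\qquad1\le k\le T.\tag{8}$$
For $0\le k<T$, we have $e(k+1)=y(k)+W(k+1)$, and the two terms are independent. Hence,
$$\mathbb E[e(k+1)^2]=\mathbb E[y(k)^2]+1,$$
$$\mathbb E[e(k+1)^4]=\mathbb E[y(k)^4]+6\,\mathbb E[e(k+1)^2]-3.$$
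Sum both identities over $k=0,\dots,T-1$. Since $y(0)=y(T)=0$ and $e(k)^r-y(k)^r=e(k)^r\mathbf 1\{k\in\mathcal E\}$, the lemma follows. ∎

## Appendix B: Proof of Lemma 2

Let $\Xi_i=(X_i,\zeta_i)$ be the private data of sensor $i$. A value $r$ of $R^{k-1}$ determines the past feedback and the sensors examined in each slot. By induction on the slots, $R^{k-1}=r$ holds exactly when every sensor, given that feedback, takes the action recorded in $r$ whenever it is examined. This event has the form $\bigcap_i\{\Xi_i\in\mathcal B_i\}$.

Given $R^{k-1}=r$, the $\Xi_i$ therefore remain independent, and $A_i(k)$ is a function of $\Xi_i$ alone. The actions in slot $k$ are thus independent Bernoulli variables, with parameters $p_1,\dots,p_M$ say. It suffices to prove the lemma conditionally on $r$.

Fix the predictions. Then $p_i\in[0,\frac12]$ if the prediction for sensor $i$ is $0$, and $p_i\in[\frac12,1]$ if it is $1$. Both sides of the desired inequality are affine in each $p_i$. It is therefore enough to check the vertices of this box.

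At a vertex, each sensor either follows its prediction with certainty or transmits with probability $\frac12$. Let $s$ be the number of sensors of the second kind. If $s=0$, there are no surprises, so assume $s\ge1$.

Whether a sensor is examined depends only on the sensors before it. For a sensor of the second kind, the probability of a surprise therefore equals the probability that it is examined and transmits. At most $K$ transmitters are examined. Hence, the expected number of surprises is at most $\mathbb E\min\{B_s,K\}$, where $B_s$ is binomial with parameters $s$ and $\frac12$.

The probability that $N_k\ne1$ is $1-s2^{-s}$, $1-2^{-s}$, or $1$, according as zero, one, or more sensors transmit with certainty. It remains to show that
$$\kappa_K\,\mathbb E\min\{B_s,K\}\le1-s2^{-s},\qquad s\ge1.\tag{9}$$

For $K=2$, we have $\mathbb E\min\{B_s,2\}=2-(s+2)2^{-s}$. Then (9) is equivalent to $2^s+10\ge6s$. This holds for $s=1,2,3$ by inspection, and for larger $s$ by induction.

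For $K\ge3$,
$$\mathbb E\min\{B_s,K\}\le K-2^{-s}\Big[K+(K-1)s+(K-2)\tbinom s2\Big]\le K(1-s2^{-s}),$$
because $K+\binom s2\ge s$. This proves (9). ∎

## Appendix C: Proof of Lemma 3

Fix $i$ and drop this index from $e$, $\mathcal E$, and $q$. Let $y$ be as in (8). Let $\mathcal H_k$ be the $\sigma$-field generated by $(\Xi_j)_{j\ne i}$, $\zeta_i$, and $X_i(0),\dots,X_i(k)$. Then $R^k$ and $y(k)$ are $\mathcal H_k$-measurable, and $W_i(k+1)$ is independent of $\mathcal H_k$.

For $0\le k<T$, consider the following hypothetical continuation of the record $R^k$. Every sensor $j\ne i$ follows its policy, using its true data $\Xi_j$ and the feedback of the continued record. Sensor $i$ always takes the action predicted from the continued record.

Let $\theta_k$ be the first slot in $\{k+1,\dots,T-1\}$ in which sensor $i$ succeeds in this continuation, and let $\theta_k=T$ if there is none. This *planned time* is a function of $R^k$ and $(\Xi_j)_{j\ne i}$, so it is $\mathcal H_k$-measurable.

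Suppose that $q(k+1)=0$. In slot $k+1$, all other sensors act identically in the true system and in the continuation. Sensor $i$ either acts as predicted or is not examined. The true and continued records of that slot therefore agree. Since $K\ge2$, the record shows whether sensor $i$ succeeds. Consequently, when $q(k+1)=0$,
$$k+1\in\mathcal E\ \Longrightarrow\ \theta_k=k+1,\qquad k+1\notin\mathcal E\ \Longrightarrow\ \theta_{k+1}=\theta_k.\tag{10}$$
The first implication also holds for $k+1=T$, because $\theta_{T-1}=T$.

Let $\rho=\exp(-\omega^2/2)\in(0,1]$. Set $V_T=0$, and for $0\le k<T$ define
$$V_k=\rho^{\theta_k-k}\cos(\omega y(k)),\qquad\tilde V_{k+1}=\rho^{\theta_k-k-1}\cos(\omega e(k+1)).$$
Since $e(k+1)=y(k)+W_i(k+1)$, we have
$$\mathbb E[\tilde V_{k+1}\mid\mathcal H_k]=V_k.\tag{11}$$
We claim that
$$\tilde V_{k+1}\le V_{k+1}+\mathbf 1\{k+1\in\mathcal E\}\cos(\omega e(k+1))+q(k+1).\tag{12}$$

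*Case 1: $k+1\notin\mathcal E$.* Then $y(k+1)=e(k+1)$. Both $\tilde V_{k+1}$ and $V_{k+1}$ equal $\cos(\omega e(k+1))$ times a factor in $(0,1]$. They differ by at most one, and by (10) they are equal if $q(k+1)=0$.

*Case 2: $k+1\in\mathcal E$.* Then $y(k+1)=0$, so $V_{k+1}\ge0$. The quantities $\tilde V_{k+1}$ and $\cos(\omega e(k+1))$ differ by at most one, and by (10) they are equal if $q(k+1)=0$.

This proves (12). Take expectations in (12), apply (11), and sum over $k=0,\dots,T-1$. The terms $\mathbb E[V_k]$ telescope, leaving
$$\mathbb E\sum_{k\in\mathcal E}\cos(\omega e(k))+\mathbb E\sum_{k=1}^Tq(k)\ge\mathbb E[V_0]=\mathbb E[\rho^{\theta_0}]\ge0.\qquad∎$$

## Appendix D: Proof of Lemma 4

Let $S_r$ be a standard Gaussian random walk started at $0$, and let $\tau=\min\{r\ge1:|S_r|\ge h\}$. The sum of $\lceil h^2\rceil$ consecutive increments has absolute value at least $2h$ with probability at least $\mathbb P(|\xi_1|\ge2)$. This event forces an exit from $(-h,h)$, whatever the starting point. Hence, $\tau$ has an exponential tail, and $\|\eta\|_2=O(h^2)=O(m)$.

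The chain $(Y_j)$ regenerates at each activation. We take its invariant law,
$$\nu(\cdot)=\frac1{\mathbb E[\tau]}\,\mathbb E\sum_{r=0}^{\tau-1}\mathbf 1\{S_r\in\cdot\}.$$
The $Z_j$ are then identically distributed, with
$$p=\frac1{\mathbb E[\tau]},\qquad\mathbb E[Z_j^2]=\frac1{\mathbb E[\tau]}\,\mathbb E\sum_{r=1}^\tau S_r^2.$$
The moment computation of Appendix A and optional stopping give
$$\mathbb E[\tau]=\mathbb E[S_\tau^2]\ge h^2,\qquad\mathbb E\sum_{r=1}^\tau S_r^2=\frac16\mathbb E[S_\tau^4]+\frac12\mathbb E[\tau].$$
In particular, $p\le1/h^2=c/m$.

Next, $|S_\tau|\le h+|S_\tau-S_{\tau-1}|$. By Wald's identity,
$$\mathbb E[(S_\tau-S_{\tau-1})^4]\le\mathbb E\sum_{r=1}^\tau(S_r-S_{r-1})^4=3\,\mathbb E[\tau].$$
Minkowski's inequality and $\mathbb E[\tau]\ge h^2$ now yield
$$\mathbb E[Z_j^2]\le\frac16\big(\sqrt h+3^{1/4}\big)^4+\frac12.$$
Substituting $h=\sqrt{m/c}$ gives the stated bound on $\|Z_j\|_2$. ∎

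## Appendix E: Proof of Lemma 5

Let $g(s)$ be the expected number of users without a success when $s$ users have independent uniform marks in $[0,\ell]$. Let $P_\lambda$ be the Poisson probability mass function with mean $\lambda$. Achievability of $c$ means that
$$\sum_sP_\ell(s)g(s)=o(\ell).$$

The number of active sensors in a frame is binomial with parameters $M$ and $p$. Since $\ell=Mp$, its probability mass function is
$$P_\ell(s)\,\frac{P_{M-\ell}(M-s)}{P_M(M)},\qquad0\le s\le M.$$
We have $M-\ell\ge M/2$, because $p\le c/m\le1/2$. By Stirling's formula, the ratio above is bounded uniformly in $s$ and $M$.

The expected number of active sensors without a success is therefore $o(\ell)=o(M)$. Dividing by $M$ and using the symmetry among the sensors proves the lemma. ∎
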